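\documentclass[abstracton]{scrartcl}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{clmnonum}{Claim}
\newtheorem{remark}[theorem]{Remark}

\title{Unavoidable topological minors in graphs containing all planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lehner proved that if every countable planar graph is a topological minor of a countable graph $G$, then $G$ has an infinite complete minor and contains subdivisions of all finite complete graphs. We show that $G$ contains a subdivision of every countable graph in which each vertex is joined to at most one other vertex by infinitely many internally disjoint paths. This includes all countable graphs with at most two vertices of infinite degree, and two cannot be replaced by three. We determine the corresponding threshold for every class defined by excluding finite minors.

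We also give a finite connected planar graph $X$ for which there is no universal countable $X$-minor-free graph, disproving a conjecture of Krill.
\end{abstract}

\section{Introduction}

All graphs in this paper are simple and countable. Call a graph $G$ a \emph{host} for a class $\mathcal G$ if every member of $\mathcal G$ is a topological minor of $G$. A host which itself belongs to $\mathcal G$ is a \emph{universal element} of $\mathcal G$ for the topological minor relation. Universal elements for other containment relations are defined in the same way.

The planar graphs have no universal element for the subgraph relation, as Pach \cite{pach} showed, but by a result of Diestel and K\"uhn \cite{dk} they have one for the minor relation. Krill \cite{krill} and Lehner \cite{lehner} independently proved that they have none for the topological minor relation. This raises the question which graphs a host for the planar graphs is forced to contain. The strongest answer we know of is the following. Under the stronger hypothesis that $G$ contains all planar graphs as subgraphs, it is due to Huynh, Mohar, \v S\'amal, Thomassen and Wood \cite{huynh}; see \cite{bastide} for a finite counterpart.

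\begin{theorem}[Lehner \cite{lehner}]
\label{thm:lehner}
Every host $G$ for the planar graphs has an infinite complete minor, and has every finite complete graph as a topological minor.
\end{theorem}

Huynh et al.\ also constructed a host without a subdivision of $K_{\aleph_0}$, so Theorem \ref{thm:lehner} cannot be improved as far as complete graphs are concerned. Our main result shows that a large class of infinite graphs is nevertheless unavoidable.

Call two distinct vertices of a graph $H$ \emph{inseparable} if they are joined by infinitely many internally disjoint paths. Let $H^\omega$ be the graph on $V(H)$ whose edges are the inseparable pairs. A single vertex counts as a path.

\begin{theorem}
\label{thm:main}
Let $G$ be a host for the planar graphs. If every component of $H^\omega$ is a finite path, then $H$ is a topological minor of $G$. In particular, $G$ contains as a topological minor
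\begin{enumerate}[label=(\arabic*)]
\item every graph with at most two vertices of infinite degree, and
\item every graph without inseparable pairs of vertices.
\end{enumerate}
\end{theorem}

Both parts of Theorem \ref{thm:lehner} follow from the special case of locally finite $H$, because some locally finite graphs have an infinite complete minor.

The proofs in \cite{huynh,lehner} compare the embeddings of uncountably many planar graphs. Our proof, in Section \ref{sec:unavoidable}, uses a single planar graph whose connectivity grows quickly compared to $G$ and $H$. In this respect it resembles de Bruijn's argument that no locally finite graph contains all locally finite graphs as subgraphs, see \cite{rado}.

In Section \ref{sec:avoidable} we show that the number two in Theorem \ref{thm:main} is optimal, and that paths are the only finite components which can be allowed. This holds even under a much stronger hypothesis on $G$.

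\begin{theorem}
\label{thm:sharp}
There is a graph $U$ which contains every planar graph as an induced subgraph and has the following properties.
\begin{enumerate}[label=(\arabic*)]
\item The graph obtained from a ray by joining three new vertices to all of its vertices is not a topological minor of $U$.
\item For every finite connected graph $F$ other than a path, there is a graph $H$ such that every non-trivial component of $H^\omega$ is isomorphic to $F$, and $H$ is not a topological minor of $U$.
\end{enumerate}
\end{theorem}

In Section \ref{sec:classes} we find the number which takes the place of two for other minor-closed classes.

\begin{theorem}
\label{thm:classes}
Let $\mathcal G$ be a class defined by excluding finite minors, and let $k \geq 0$. The following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item Every host for $\mathcal G$ contains every graph with at most $k$ vertices of infinite degree as a topological minor.
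\item The same holds for every graph which contains all members of $\mathcal G$ as induced subgraphs.
\item Some member of $\mathcal G$ has a thick end which is dominated by $k$ vertices.
\end{enumerate}
\end{theorem}

For example, the largest such $k$ for the $K_t$-minor-free graphs, where $t \geq 5$, is $t-3$.

By Theorem \ref{thm:lehner}, the $X$-minor-free graphs have no universal element for the topological minor relation when $X$ is finite and non-planar. Krill \cite{krillwheel} conjectured that for a finite connected graph $X$, this class has a universal element for the subgraph relation if and only if $X$ is planar. In Section \ref{sec:krill} we show that this fails, even for the topological minor relation.

\begin{theorem}
\label{thm:krill}
There is a finite connected planar graph $X$ which is a minor of every host for the planar $X$-minor-free graphs. In particular, the $X$-minor-free graphs have no universal element for the topological minor relation or for the subgraph relation.
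\end{theorem}

\section{Preliminaries}

We use the terminology of \cite{diestel}, and $\mathbb N$ includes $0$. By a theorem of Dirac and Schuster \cite{ds}, a countable graph is planar as soon as all of its finite subgraphs are.

Following \cite{lehner}, let $H^\parallel$ be obtained from $H$ by replacing each edge by infinitely many paths of length $2$. If $H$ is planar, then so is $H^\parallel$. The next lemma is the device used by Krill \cite{krill} to pass from topological minors to subgraphs.

\begin{lemma}
\label{lem:omega}
Let $G$ be a graph.
\begin{enumerate}[label=(\arabic*)]
\item If $H^\parallel$ is a topological minor of $G$, then $H$ is isomorphic to a subgraph of $G^\omega$.
\item Let $F$ be a finite subgraph of $G^\omega$ and let $Z \subseteq V(G)$ be finite. The edges of $F$ can be replaced by internally disjoint paths of length at least $2$ in $G$ whose inner vertices avoid $V(F) \cup Z$. In particular, every finite minor of $G^\omega$ is a minor of $G$.
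\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that adjacent vertices of $H$ are inseparable in every subdivision of $H^\parallel$. For (2), choose the paths one at a time; each has to avoid only finitely many vertices.
\end{proof}

Let $Y \subseteq V(G)$ be finite. A finite set $Y^+$ with $Y \subseteq Y^+ \subseteq V(G)$ is a \emph{guard} for $Y$ if the following hold.
\begin{enumerate}[label=(G\arabic*)]
\item \label{g1} If distinct $u,v \in Y$ are not inseparable, then every $u$--$v$-path of length at least $2$ has an inner vertex in $Y^+$.
\item \label{g2} There is a family of internally disjoint paths of length at least $2$, one joining each inseparable pair in $Y$, all of whose inner vertices lie in $Y^+ \setminus Y$.
\end{enumerate}

\begin{lemma}
\label{lem:guard}
Every finite set $Y \subseteq V(G)$ has a guard. If $Y^+$ is a guard for $Y$, and distinct $u,v \in Y$ are joined by a walk in $G^\omega$ with no inner vertex in $Y^+$, then $u$ and $v$ are inseparable in $G$.
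\end{lemma}

\begin{proof}
For each pair as in \ref{g1}, take a maximal family of internally disjoint paths of length at least $2$ joining it. These families are finite. Lemma \ref{lem:omega} provides paths for \ref{g2}. Adding the vertices of all these paths to $Y$ gives a guard.

A walk as in the second statement contains a $u$--$v$-path. Lemma \ref{lem:omega} turns it into a path in $G$ of length at least $2$ with no inner vertex in $Y^+$, and we conclude by \ref{g1}.
\end{proof}

Two rays are \emph{equivalent} if no finite set of vertices separates tails of them, and the equivalence classes are the \emph{ends}. An end is \emph{thick} if it contains infinitely many disjoint rays. A vertex $v$ \emph{dominates} a ray, and the end containing it, if there are infinitely many paths from $v$ to the ray which are disjoint apart from $v$.

Our tree-decompositions are rooted and have finite parts $V_t$. For a node $t$ other than the root, the \emph{adhesion set} $A_t$ is the intersection of $V_t$ with the part of its parent. We write $V_t^\uparrow$ for the set of vertices which occur only in parts $V_s$ with $s \geq t$. Thus $N(V_t^\uparrow) \subseteq A_t$. For the root $t$ we put $A_t = \emptyset$. The following fact is standard.

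\begin{lemma}
\label{lem:ends}
Given a tree-decomposition of $G$ and an end $\varepsilon$ of $G$, there is a ray $t_0t_1\dots$ starting at the root of the tree such that every vertex dominating $\varepsilon$ lies in all but finitely many $A_{t_n}$. If $\varepsilon$ is thick, then in addition $|A_{t_n}| \to \infty$.
\end{lemma}

\begin{proof}
Suppose that $t_n$ has been chosen. Since $V_{t_n}$ is finite, the rays of $\varepsilon$ have tails in a common component of $G - V_{t_n}$. Inductively, this component lies in $V_{t_{n+1}}^\uparrow$ for a child $t_{n+1}$ of $t_n$. Each vertex lies in only finitely many of the sets $V_{t_n}^\uparrow$. Hence each vertex dominating $\varepsilon$ lies in all but finitely many $A_{t_n}$, and each ray of $\varepsilon$ meets all but finitely many $A_{t_n}$.
\end{proof}

\section{Unavoidable topological minors}
\label{sec:unavoidable}

We first describe the graphs which will be embedded in the host. They depend on integers $p,q \geq 1$. For Theorem \ref{thm:main} only the case $p=q=1$ is needed.

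We construct plane graphs $P_0 \subseteq P_1 \subseteq \cdots$, whose bounded faces we call \emph{cells}. Let $P_0$ be a $4$-cycle and let $ab$ be one of its edges. We obtain $P_{n+1}$ from $P_n$ by adding an \emph{ear}: a path with $N_n$ inner vertices which runs through a cell and joins two non-adjacent vertices on its boundary. Here $1 \leq N_0 \leq N_1 \leq \cdots$. By induction, every cell of $P_n$ is bounded by an induced cycle of length at least $4$.

The ears are added in \emph{rounds}. In a round we treat, one after the other, the cells $f$ present at its start. We first add one ear in $f$ and pick an inner vertex $z_f$ of this ear. We then join $z_f$ by an ear inside $f$ to each remaining vertex on the boundary of $f$. Every cell is eventually split by an ear. Note that $N_n$ may be chosen after $P_n$ and the position of the next ear are known.

Finally, we replace $a$ by a clique $D_a$ of $p$ copies and $b$ by a clique $D_b$ of $q$ copies. Each copy is adjacent to all neighbours of the original, and $D_a \cup D_b$ is a clique. We keep the name $P_n$ for the resulting graphs, and call $P = \bigcup_n P_n$ a \emph{web of type $(p,q)$}. Webs of type $(1,1)$ are planar. For a cell $f$, let $B(f)$ be the set of vertices on its boundary, with $a$ and $b$ replaced by all of their copies.

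\begin{lemma}
\label{lem:web}
Let $f$ be a cell of $P_n$, and let $Z \subseteq V(P)$ with $|Z| < N_n$. Any two vertices $u,v \in B(f)$ are joined by a walk in $P$ with no inner vertex in $Z$.
\end{lemma}

\begin{proof}
Choose $m \geq n$ such that $Z \subseteq V(P_m)$ and a round starts with $P_m$. We prove the statement for all cells $f$ of $P_j$, for $j = m, m-1, \dots, n$. If $j=m$, the ears added to $f$ in this round contain a walk from $u$ via $z_f$ to $v$ with no inner vertex in $P_m$.

Let $j<m$. If $f$ is a cell of $P_{j+1}$, there is nothing to prove. Otherwise $f$ is split into $f_1$ and $f_2$ by an ear with $N_j > |Z|$ inner vertices. Let $w \notin Z$ be one of them. Since $w \in B(f_1) \cap B(f_2)$ and $u,v \in B(f_1) \cup B(f_2)$, there are suitable walks from $u$ to $w$ and from $w$ to $v$. Concatenate them.
\end{proof}

Now let $H$ be a graph satisfying the following condition.
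\begin{itemize}
\item[$(*)$] There is a set $D$ of at most $p+q$ vertices which is a union of components of $H^\omega$, and all other components of $H^\omega$ are finite paths.
\end{itemize}
We call these other components \emph{threads}. Subdividing edges does not change which pairs are inseparable, and we regard each subdivision vertex as a thread of its own. Fix an enumeration of $V(H)$.

A \emph{layout on $P_n$} consists of
\begin{itemize}
\item a graph $H'$ obtained from $H$ by finitely many edge subdivisions,
\item a finite set $R \subseteq V(H')$ of \emph{placed} vertices, which is a union of $D$ and some threads, and contains all subdivision vertices,
\item an injection $\pi\colon R \to V(P_n)$, and
\item a subgraph $H_f$ of $H'$ for each cell $f$ of $P_n$,
\end{itemize}
such that the following hold.
\begin{enumerate}[label=(L\arabic*)]
\item \label{l1} Every edge of $H'$ and every vertex of $H'-R$ lies in exactly one $H_f$.
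\item \label{l2} $\pi(R \cap V(H_f)) \subseteq B(f)$ for every cell $f$.
\item \label{l3} $\pi$ maps inseparable vertices to adjacent vertices.
\end{enumerate}
There is a layout on $P_0$ with $H' = H_f = H$, $R = D$ and $\pi(D) \subseteq D_a \cup D_b$. A layout on $P_{n+1}$ \emph{extends} a layout on $P_n$ if its graph is a subdivision of $H'$ and its injection extends $\pi$.

\begin{lemma}
\label{lem:extend}
Let a layout on $P_n$ be given, and suppose that the cell $f$ and the ends of the next ear have been chosen. There is an integer $t$, independent of $N_n$, with the following property. For any $t$ consecutive inner vertices of the ear, the layout extends to a layout on $P_{n+1}$ whose newly placed vertices are mapped onto these $t$ vertices. The first vertex of $H_f - R$, if there is one, is placed in this extension.
\end{lemma}

\begin{proof}
Let $f_1$ and $f_2$ be the cells into which $f$ is split, and let $S_i$ be the set of vertices in $R \cap V(H_f)$ whose image lies in $B(f_i)$. The boundary of $f$ is an induced cycle. So by \ref{l3}, no vertex of $S_1 \setminus S_2$ is inseparable from a vertex of $S_2 \setminus S_1$. Subdivide each of the finitely many edges of $H_f$ between these two sets once.

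Let $R^+$ be a guard for $R$ in the subdivided graph $H'$. Let $T$ consist of the vertices of $H_f - R$ in $R^+$, the new subdivision vertices, and the first vertex of $H$ in $H_f-R$. Enlarge $T$ by all threads which meet it. Inseparable vertices outside the finite set $R$ lie in the same component of $H' - R$, so by \ref{l1} the set $T$ is still a finite subset of $V(H_f) \setminus R$. Put $t = |T|$.

By \ref{g1}, no component of $H_f - (R \cup T)$ has neighbours in both $S_1 \setminus S_2$ and $S_2 \setminus S_1$. Let $H_{f_1}$ be the subgraph of $H_f$ induced by $S_1$, $T$ and the components with a neighbour in $S_1 \setminus S_2$. Let $H_{f_2}$ consist of $S_2$, $T$, the other components, and all edges of $H_f$ not in $H_{f_1}$. These edges do have both ends in $H_{f_2}$, because no edge of $H_f$ now joins $S_1 \setminus S_2$ to $S_2 \setminus S_1$. The subgraphs belonging to the other cells stay as they are.

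Map $T$ onto the given vertices of the ear, so that each thread occupies consecutive vertices in its own order. These vertices lie in $B(f_1) \cap B(f_2)$, so \ref{l1}--\ref{l3} hold with $R \cup T$ as the set of placed vertices.
\end{proof}

The next lemma contains the main argument.

\begin{lemma}
\label{lem:key}
Let $G$ be a graph and let $H$ satisfy $(*)$. There is a web $P$ of type $(p,q)$ such that if $G^\omega$ contains a copy of $P$, then $H$ is a topological minor of $G$.
\end{lemma}

\begin{proof}
Enumerate $V(G)$. Along with the graphs $P_n$ we construct finite sets $X_n \subseteq V(G)$ and finite sets $\mathcal L_n$ of layouts on $P_n$. Let $X_{-1} = \emptyset$, and let $\mathcal L_0$ consist of one layout on $P_0$.

Suppose that $P_n$, $\mathcal L_n$ and $X_{n-1}$ are given, and fix the position of the next ear. Put $c = |V(P_n)|$ and choose finite sets
\[
X_n^0 \subseteq X_n^1 \subseteq \dots \subseteq X_n^{c+1} =: X_n ,
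\]
each a guard in $G$ for its predecessor, such that $X_n^0$ contains $X_{n-1}$ and the first $n$ vertices of $G$. Let $t_n$ be the largest of the integers which Lemma \ref{lem:extend} provides for the layouts in $\mathcal L_n$. Choose $N_n$, at least as large as the earlier values, with
\[
N_n \geq (t_n+1)(|X_n|+1).
\]
This determines $P_{n+1}$. For each layout in $\mathcal L_n$ and each choice of consecutive vertices in Lemma \ref{lem:extend}, put the resulting extension into $\mathcal L_{n+1}$. This set is again finite, and the construction of $P$ is complete.

Assume now that $G^\omega$ contains a copy of $P$, and identify $P$ with this copy. For each $n$, the $|V(P_n)|+1$ sets $X_n^{i+1} \setminus X_n^i$ are disjoint, so one of them misses $P_n$. Write it as $Y_n^+ \setminus Y_n$, where $Y_n = X_n^i$ and $Y_n^+ = X_n^{i+1}$, and call it the \emph{$n$-th gap}. Different gaps are disjoint.

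The ear added to $P_n$ has $t_n$ consecutive inner vertices outside $X_n$. We can therefore choose layouts $\Lambda_n \in \mathcal L_n$, each obtained from the previous one by Lemma \ref{lem:extend}, such that the vertices newly placed by $\Lambda_{n+1}$ are mapped outside $X_n$. Let $\pi$ be the union of their injections.

Every vertex $v$ of $H$ is eventually placed. Indeed, as long as $v$ is not placed, it lies in a unique $H_f$. The cell $f$ is split at some point, and then $v$ or one of the finitely many earlier vertices is newly placed.

Moreover, the image of $\pi$ avoids every gap. An image in $P_n$ avoids the $n$-th gap by the choice of that gap. Any other image lies outside $X_m$ for some $m \geq n$, and $Y_n^+ \subseteq X_m$.

It remains to find paths for the edges of $H$. Assign distinct integers $n(e)$ to the edges $e=uv$ of $H$, so large that $u$ and $v$ are placed in $\Lambda_{n(e)}$ and $\pi(u),\pi(v) \in Y_{n(e)}$. Fix $e=uv$ and let $n = n(e)$. In the graph of $\Lambda_n$, the edge $e$ has become a path $u = w_0, w_1, \dots, w_l = v$, all of whose vertices are placed.

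By \ref{l1} and \ref{l2}, the vertices $\pi(w_{j-1})$ and $\pi(w_j)$ lie in $B(f)$ for a common cell $f$ of $P_n$. Since $|Y_n^+| < N_n$, Lemma \ref{lem:web} joins them by a walk in $P \subseteq G^\omega$ with no inner vertex in $Y_n^+$. Each $\pi(w_j)$ lies either in $Y_n$ or outside $Y_n^+$. Let $y_0, \dots, y_r$ be the subsequence of those in $Y_n$, so that $y_0 = \pi(u)$ and $y_r = \pi(v)$. By concatenating the walks, we see that $y_{i-1}$ and $y_i$ are joined by a walk in $G^\omega$ with no inner vertex in $Y_n^+$. By Lemma \ref{lem:guard}, they are inseparable in $G$.

The paths which \ref{g2} provides for the pairs $y_{i-1},y_i$ combine to a $\pi(u)$--$\pi(v)$-path $Q_e$ in $G$. Each inner vertex of $Q_e$ lies in the $n(e)$-th gap or is the image of a subdivision vertex of $e$. Hence the paths $Q_e$ are internally disjoint and have no inner vertices in $\pi(V(H))$. Together with $\pi(V(H))$ they form a subdivision of $H$.
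\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The graph $H$ satisfies $(*)$ with $p=q=1$ and $D = \emptyset$. Let $P$ be the web given by Lemma \ref{lem:key}. Since $P^\parallel$ is planar, it is a topological minor of $G$. By Lemma \ref{lem:omega} there is a copy of $P$ in $G^\omega$, so $H$ is a topological minor of $G$. In the two special cases, $H^\omega$ has at most one edge, because inseparable vertices have infinite degree.
\end{proof}

\section{Avoidable topological minors}
\label{sec:avoidable}

The graph in Theorem \ref{thm:sharp} is obtained by pasting finite graphs together along a tree. Constructions of this kind also appear in \cite{huynh}. Here each node will carry some information about the whole graph from which its part was taken.

Let $\mathcal G$ be a class of graphs, whose vertex sets we take to be subsets of $\mathbb N$. Suppose that each $G \in \mathcal G$ comes with a tree-decomposition whose nodes are natural numbers. Suppose further that each node $t$ has a \emph{label} from a fixed countable set, which records $t$, the graph $G[V_t]$, and possibly further finite data. The \emph{history} of $t$ is the sequence of labels on the path from the root to $t$. We say that $G$ \emph{realises} this history.

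The histories realised by members of $\mathcal G$ form a countable tree $\mathcal T$ under extension, once the empty sequence is added as a root. For each history $\tau$, take a copy of the graph $G[V_t]$ recorded in its last label, and for the root take the empty graph. Identify copies of the same natural number at adjacent nodes of $\mathcal T$. We call the resulting graph $U$ the \emph{amalgam} of the labelled decompositions. The vertex sets $U_\tau$ of the copies form a tree-decomposition of $U$, whose adhesion sets we denote by $A_\tau$.

\begin{lemma}
\label{lem:amalgam}
The amalgam contains every $G \in \mathcal G$ as an induced subgraph.
\end{lemma}

\begin{proof}
The histories realised by $G$ form a subtree $\mathcal T_G$ of $\mathcal T$ which is isomorphic to the decomposition tree of $G$, and the corresponding copies combine to a copy of $G$. Suppose that two of its vertices are adjacent in the copy at some node $\tau$. Then both lie in every part on the path from $\tau$ to $\mathcal T_G$. The copies at adjacent nodes agree on their common vertices, as they come from induced subgraphs of one graph. So the two vertices are adjacent in $G$.
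\end{proof}

We now choose labelled decompositions of the planar graphs. Let $G$ be planar. There are finite sets $X_0 \subseteq X_1 \subseteq \cdots$ with union $V(G)$ such that
\begin{itemize}
\item[$(\dagger)$] every component of $G - X_{n+1}$ has at most two neighbours in $X_n$, and if it has two, then they are inseparable.
\end{itemize}
Indeed, let $X_{n+1}$ contain a guard for $X_n$ and the first $n$ vertices of $G$. For each triple in $X_n$, also include a maximal family of disjoint finite connected subgraphs of $G - X_n$ which are adjacent to all three vertices. Such a family has at most two members, since $G$ has no $K_{3,3}$ minor.

The root of the decomposition has part $X_0$. The nodes at depth $n+1$ correspond to the components $K$ of $G - X_n$ and have parts $N(K) \cup (V(K) \cap X_{n+1})$. The children of $K$ are the components of $G - X_{n+1}$ contained in $K$. This is a tree-decomposition, and the adhesion set of $K$ is $N(K)$. We let the label of a node $t$ additionally record which pairs in $V_t$ are inseparable in $G$, and which subsets of $V_t$ are adhesion sets of children of $t$.

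For the rest of this section, let $U$ be the amalgam of these decompositions. Call a pair of vertices in $U_\tau$ \emph{marked} if the last label of $\tau$ records it as inseparable. This does not depend on $\tau$, because the nodes whose parts contain the pair form a subtree, and adjacent nodes are realised by a common graph. By $(\dagger)$, whenever $\sigma$ is a child of $\tau$,
\begin{equation}
\label{eq:adhesion}
|A_\sigma \cap A_\tau| \leq 2, \quad \text{and in case of equality this pair is marked.}
\end{equation}
Together with Lemma \ref{lem:ends}, this gives the following.

\begin{lemma}
\label{lem:dominate}
No ray of $U$ is dominated by three vertices. Any two vertices which dominate a common ray of $U$ form a marked pair. \qed
\end{lemma}

Let $\tau$ be a node of $\mathcal T$. Its \emph{lower side} is the union of the parts $U_\rho$ with $\rho \not\geq \tau$. For each set $A$ which is the adhesion set of a child of $\tau$, there is one \emph{upper side}: the union of all $U_\rho$ such that $\rho \geq \sigma$ for some child $\sigma$ of $\tau$ with $A_\sigma = A$. Every connected subgraph of $U - U_\tau$ lies, together with its neighbours, in a side of $\tau$. The upper sides belonging to distinct sets $A$ and $A'$ meet in $A \cap A'$. By \eqref{eq:adhesion}, an upper side meets the lower side in at most two vertices.

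\begin{lemma}
\label{lem:sides}
Let $F$ be a finite connected graph other than a path. Let $S \subseteq V(U)$ be such that the graph of marked pairs in $S$ contains two disjoint copies of $F$. Then $S$ is contained in at most one side of any node $\tau$.
\end{lemma}

\begin{proof}
Suppose that $S$ lies in two sides. Since $|S| > 2$, both are upper sides. So $S \subseteq A \cap A'$ for distinct adhesion sets $A$ and $A'$ of children of $\tau$. Let $G$ be a planar graph realising $\tau$. By the choice of the labels, the marked pairs in $S$ are inseparable in $G$, and for some $n$ there are distinct components of $G - X_n$ with neighbourhoods $A$ and $A'$.

In each of these two components, choose a finite connected subgraph adjacent to all of $S$. By Lemma \ref{lem:omega}, we can join the marked pairs by internally disjoint paths which avoid these subgraphs and have no inner vertices in $S$. Hence $G$ has a minor consisting of two disjoint copies of $F$ and two further vertices adjacent to all of their vertices. If $F$ has a vertex of degree at least $3$, this minor contains $K_{3,3}$. Otherwise $F$ is a cycle, and contracting one copy into one of the two further vertices yields a $K_5$ minor. Both contradict the planarity of $G$.
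\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By Lemma \ref{lem:amalgam}, the graph $U$ contains all planar graphs as induced subgraphs. Statement (1) follows from Lemma \ref{lem:dominate}.

For (2), we construct $H$ together with finite sets of vertices called \emph{clusters}. Start with two disjoint copies of $F$, whose vertices form the only cluster of generation $0$. For each cluster $S$ of generation $g$, add a vertex $z_S$ adjacent to all of $S$, and add two new disjoint copies of $F$, with combined vertex set $S'$. The sets $S' \cup \{s\}$ with $s \in S$ are clusters of generation $g+1$, called the \emph{children} of $S$. Finally, for each edge $uv$ of each copy of $F$, add a new ray all of whose vertices are adjacent to $u$ and $v$.

The ends of an edge of a copy of $F$ are inseparable, and vertices outside the clusters have finite degree. Let $u$ and $v$ be distinct non-adjacent vertices in clusters of generation at most $g$. Let $Z$ be the finite set consisting of all clusters of generation at most $g+1$ and the vertices $z_S$ for clusters $S$ of generation at most $g$. The neighbours of a component of $H-Z$ are either the ends of an edge, or lie in one cluster of generation $g+1$. Such a cluster contains at most one of $u$ and $v$. So $u$ and $v$ are not inseparable, and the non-trivial components of $H^\omega$ are exactly the copies of $F$.

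Suppose that $U$ contains a subdivision of $H$, and identify the vertices of $H$ with the corresponding branch vertices. By Lemma \ref{lem:dominate}, the ends of each edge of a copy of $F$ form a marked pair. Thus Lemma \ref{lem:sides} applies to every cluster $S$ and to every set $S'$. Let $M$ be the union of all clusters.

\begin{clmnonum}
For every node $\tau$, the set $M$ is contained in a side of $\tau$.
\end{clmnonum}

The subdivided stars with centres $z_S$ are disjoint apart from their leaves, and $U_\tau$ is finite. So all but finitely many clusters are contained in a side of $\tau$. Suppose that each child of a cluster $S$ is contained in a side. All children contain $S'$, so by Lemma \ref{lem:sides} they lie in the same side. They cover $S$, so this side contains $S$ as well. By downward induction on the generation, every cluster lies in a side. This side is unique, and it is the same for a cluster and its children. The claim follows.

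For $v \in M$, let $\tau(v)$ be the lowest node whose part contains $v$. Since $v$ is not in the lower side of $\tau(v)$, the set $M$ lies in an upper side of $\tau(v)$. Hence the nodes $\tau(v)$ are pairwise comparable. There are infinitely many of them, because the parts are finite. Take any three vertices of $M$, and choose $v \in M$ such that $\tau(v)$ lies strictly above their nodes. Then the three vertices lie both in the lower side and in one upper side of $\tau(v)$, a contradiction.
\end{proof}

\begin{remark}
Consider the condition that every component of $H^\omega$ is isomorphic to a subgraph of a given connected graph $F$. Theorems \ref{thm:main} and \ref{thm:sharp} decide whether this condition forces $H$ into every host for the planar graphs, unless $F$ is a ray or a double ray. We leave these two cases open. Nor do we obtain a list of all individual unavoidable graphs; for instance, a planar graph $H$ is unavoidable whatever $H^\omega$ is.
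\end{remark}

\section{Other minor-closed classes}
\label{sec:classes}

Throughout this section, $\mathcal G$ is a class defined by excluding finite minors. Thus $\mathcal G$ is closed under minors, and a graph belongs to $\mathcal G$ as soon as all of its finite subgraphs do.

We use two known results. The first is Halin's grid theorem \cite{halin}, see also \cite[Section 8.2]{diestel}: if $\varepsilon$ is a thick end of a graph, then the graph contains a subdivision of the infinite hexagonal quarter grid whose rays belong to $\varepsilon$. The second is the countable case of the main theorem of Albrechtsen, Jacobs, Knappe and Pitz \cite{ajkp}.

\begin{theorem}[\cite{ajkp}]
\label{thm:ajkp}
Every countable graph $G$ has a rooted tree-decomposition into finite parts such that the following hold for all non-root nodes $s \leq t$.
\begin{enumerate}[label=(\arabic*)]
\item $G[V_t^\uparrow]$ is non-empty and connected, and $N(V_t^\uparrow) = A_t$.
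\item There are $\min\{|A_r| : s \leq r \leq t\}$ disjoint $A_s$--$A_t$-paths in $G$.
\end{enumerate}
\end{theorem}

\begin{lemma}
\label{lem:containwebs}
Suppose that some $J \in \mathcal G$ has a thick end $\varepsilon$ dominated by a set $D$ of $k$ vertices. Then there are $p,q \geq 1$ with $p+q \geq k$ such that $P^\parallel \in \mathcal G$ for every web $P$ of type $(p,q)$.
\end{lemma}

\begin{proof}
Let $Q_n(p,q)$ be the $n \times n$ grid together with $p$ vertices adjacent to all of its first column and $q$ vertices adjacent to all of its last column.

Fix $n$ and let $w = (k+1)n+k$. By Halin's grid theorem, $J - D$ contains a model $W$ of the grid $\{1,\dots,w\} \times \mathbb N$ with finite branch sets whose rays belong to $\varepsilon$. Each $v \in D$ has infinitely many $v$--$W$-paths which are disjoint apart from $v$ and avoid $D \setminus \{v\}$. Infinitely many of them end in the same column $c(v)$. There is a block of $n$ consecutive columns containing no $c(v)$.

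Choose successively $n$ consecutive finite intervals of rows, and for each interval and each $v \in D$ one of these paths ending in that interval, so that all chosen paths are disjoint outside $D$. Contract each column within each interval to a single vertex. Then contract the columns to the left of the block along the rows into its first column, and those to the right into its last column. This shows that $Q_n(k_1,k_2)$ is a minor of $J$ for some $k_1,k_2 \geq 0$ with $k_1+k_2=k$.

The same pair $(k_1,k_2)$ works for infinitely many $n$, and hence for all $n$. Put $p = \max(k_1,1)$ and $q = \max(k_2,1)$. An outer column can be contracted to a single vertex, so $Q_n(p,q) \in \mathcal G$ for all $n$.

Let $P$ be a web of type $(p,q)$. Each finite subgraph of $P^\parallel$ lies in a graph $F$ obtained from some $P_m$ by replacing each edge by finitely many paths of length $2$. Let $F'$ arise from $F$ by deleting $D_a$, $D_b$, and the vertices with a neighbour in both of these sets. The vertices $a$ and $b$ lie on the outer cycle of the plane graph underlying $P_m$, and the neighbours of their copies have degree at most $1$ in $F'$. So $F'$ can be drawn in a rectangle with the neighbours of $D_a$ on the left side and the neighbours of $D_b$ on the right side.

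Approximating this drawing by a fine grid gives a model of $F'$ in which the branch sets of these neighbours meet the first and the last column, respectively. Use one further row for each vertex with a neighbour in both $D_a$ and $D_b$. Then $F$ is a minor of $Q_n(p,q)$ for large $n$, and so $P^\parallel \in \mathcal G$.
\end{proof}

\begin{lemma}
\label{lem:nothick}
Suppose that no member of $\mathcal G$ has a thick end dominated by $k$ vertices. Then some graph without such an end contains all members of $\mathcal G$ as induced subgraphs.
\end{lemma}

\begin{proof}
Give each $G \in \mathcal G$ a decomposition as in Theorem \ref{thm:ajkp}. Its tree is countable, because the sets $V_t^\uparrow$ at a given depth are disjoint and non-empty. Let the label of a non-root node $t$ additionally record
\begin{itemize}
\item for each non-root $s \leq t$, a family of paths as in Theorem \ref{thm:ajkp} (2),
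\item a finite connected subgraph $W_t$ of $G[V_t^\uparrow]$ adjacent to all of $A_t$, together with the edges between $W_t$ and $A_t$, and
\item an integer $d_t$ such that $W_t$ avoids $V_r^\uparrow$ for all nodes $r$ of depth at least $d_t$.
\end{itemize}
Let $U$ be the amalgam. By Lemma \ref{lem:amalgam}, it suffices to show that $U$ has no thick end dominated by $k$ vertices.

Suppose that it has one. Lemma \ref{lem:ends} yields an infinite sequence of labels, each of whose initial segments is realised by a member of $\mathcal G$. Write $A_n$ and $W_n$ for the objects these labels specify at depth $n$, with their vertices regarded as natural numbers. Then $|A_n| \to \infty$, and some set $D$ of $k$ vertices is contained in all but finitely many $A_n$. Because of the integers $d_t$, each vertex lies in only finitely many $W_n$. Let $J$ be the union of all graphs, paths and edges recorded in the sequence. Each finite subgraph of $J$ lies in a member of $\mathcal G$, so $J \in \mathcal G$.

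Choose $n_1 < n_2 < \cdots$ such that $|A_{n_j}| \leq |A_n|$ for all $n \geq n_j$. The labels provide disjoint $A_{n_j}$--$A_{n_{j+1}}$-paths, one starting at each vertex of $A_{n_j}$. In a graph realising a long enough initial segment, these paths lie in $V_{n_j}^\uparrow \setminus V_{n_{j+1}}^\uparrow$ apart from their first vertices, and these sets are disjoint for different $j$. Concatenating the families for all $j$ therefore gives infinitely many disjoint paths or rays in $J$, each of which meets $A_{n_j}$ for all large $j$.

Each finite path among them ends in a vertex which lies in $A_{n_j}$ for all large $j$. If there were infinitely many such vertices, then contracting disjoint graphs $W_{n_j}$ would give a $K_{m,m}$ minor of $J$ for every $m$. Then $\mathcal G$ would contain all graphs, contrary to our assumption.

So we have found infinitely many disjoint rays. For large $j$, the connected graph $W_{n_j}$ avoids any given finite set, and is adjacent to all of $D$ and to any given tail of each of two given rays. Hence the rays belong to one end of $J$, and this end is dominated by $D$. This contradicts $J \in \mathcal G$.
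\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classes}]
Clearly (1) implies (2). Suppose that (3) fails. Then the graph from Lemma \ref{lem:nothick} contains no subdivision of the graph obtained from the $\mathbb N \times \mathbb N$ grid by joining $k$ new vertices to all of its vertices. So (2) fails.

Now assume (3), and take $p$ and $q$ from Lemma \ref{lem:containwebs}. Let $G$ be a host for $\mathcal G$, and let $H$ have at most $k$ vertices of infinite degree. Then $H$ satisfies $(*)$, with $D$ the set of these vertices. By Lemma \ref{lem:omega}, the graph $G^\omega$ contains every web of type $(p,q)$. By Lemma \ref{lem:key}, the graph $H$ is a topological minor of $G$.
\end{proof}

\begin{remark}
Join one new vertex to the first row of the $\mathbb N \times \mathbb N$ grid and another to its first column. The result is planar. Adding $t-5$ vertices adjacent to everything gives a $K_t$-minor-free graph with a thick end dominated by $t-3$ vertices. On the other hand, a ray dominated by $t-2$ vertices yields a $K_t$ minor. This gives the value $t-3$ stated in the introduction.
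\end{remark}

\section{No universal graph for an excluded planar minor}
\label{sec:krill}

A \emph{tube} is the Cartesian product of a triangle and a path on nine vertices. We denote its triangles by $\Delta_1, \dots, \Delta_9$, in order. Let $X$ consist of three disjoint tubes and a vertex $z$ adjacent to one vertex of $\Delta_1$ in each tube. This graph is connected and planar, and has minimum degree $3$.

For $\alpha \in \{0,1\}^{\mathbb N}$, define a triangulated cylinder $C_\alpha$ on $\mathbb Z_7 \times \mathbb N$, where $(i,h)$ lies in \emph{column} $i$ and \emph{row} $h$. Join each $(i,h)$ to $(i+1,h)$, $(i,h+1)$ and $(i+1,h+1)$. Whenever $\alpha_h = 1$, replace the edge from $(0,h)$ to $(1,h+1)$ by the edge from $(1,h)$ to $(0,h+1)$. The graph $C_\alpha$ is planar and has no $K_4$ subgraph.

\begin{lemma}
\label{lem:xfree}
The graph $X$ is not a minor of $C_\alpha^\parallel$.
\end{lemma}

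\begin{proof}
Suppose it is. Since $X$ has minimum degree $3$, it is then a minor of the subgraph of $C_\alpha$ formed by finitely many initial rows. Draw this subgraph on the sphere so that the rows are circles of latitude, and contract a spanning tree of each branch set. We obtain a plane multigraph containing $X$. In it, every vertex lies on a closed walk of length at most $7$ which is not contractible in the sphere without its poles.

Consider a tube and let $1<j<9$. The graph $X - \Delta_j$ has two components, each adjacent to all three vertices of $\Delta_j$. They lie on different sides of $\Delta_j$, since otherwise a new vertex on the other side would give a plane graph with a $K_{3,3}$ minor. Let $O_j$ be the open disc bounded by $\Delta_j$ which contains $\Delta_9$. Then $O_8 \subseteq \dots \subseteq O_2$, and the discs $O_2$ of the three tubes are disjoint.

For one of the tubes, $O_2$ therefore contains neither pole. The closed walk through a vertex of its triangle $\Delta_9$ cannot stay inside $O_2$. So this walk meets all eight triangles $\Delta_2, \dots, \Delta_9$, although it has at most seven vertices.
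\end{proof}

If $C_\alpha$ is a subgraph of a graph $\Gamma$, then a \emph{jump} for $C_\alpha$ is a path in $\Gamma$ whose ends are non-adjacent vertices of $C_\alpha$ and whose inner vertices lie outside $C_\alpha$. The idea of varying the diagonals of a grid to force such paths comes from \cite{huynh}, which builds on \cite{pach}. It is also used in \cite{bastide,lehner}. We need a version of bounded width.

\begin{lemma}
\label{lem:jumps}
Let $\Gamma$ be a graph containing a copy of every $C_\alpha$. Then one of these copies has infinitely many disjoint jumps.
\end{lemma}

\begin{proof}
Identify each $C_\alpha$ with a fixed copy, and suppose that the statement fails. Then for each $\alpha$ there is a finite set $Z$ meeting all jumps for $C_\alpha$, and an integer $h$ such that $Z$ avoids the rows $h, h+1, \dots$ of $C_\alpha$. Since $\Gamma$ is countable, there are $\alpha \neq \beta$ with the same $Z$ and $h$ whose copies coincide on the rows $0, \dots, h$.

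A vertex $v=(i,l)$ of $C_\beta$ with $l>h$ has four paths to row $h$ in $C_\beta$ which are disjoint apart from $v$ and use no lower row. They descend in the columns $i-1$, $i$, $i+1$ and $i+2$, the last of which is reached through row $l+1$. These paths avoid $Z$. Suppose that $v \notin V(C_\alpha)$, and cut each path at its first vertex in $C_\alpha$. Two of these four vertices are non-adjacent in $C_\alpha$, which gives a jump avoiding $Z$. Hence $V(C_\beta) \subseteq V(C_\alpha)$. An edge of $C_\beta$ which is not in $C_\alpha$ would also be a jump avoiding $Z$, so $C_\beta \subseteq C_\alpha$.

In both graphs, row $l+1$ consists of the seven neighbours of row $l$ outside the rows $0,\dots,l$. By induction, the two graphs have the same rows. Both have $14$ edges between consecutive rows, so these edges agree as well. But $\alpha_l = 0$ if and only if every vertex of row $l$ has exactly two neighbours in row $l+1$. Thus $\alpha = \beta$, a contradiction.
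\end{proof}

\begin{lemma}
\label{lem:routing}
If $C_\alpha \subseteq \Gamma$ has infinitely many disjoint jumps, then $X$ is a minor of $\Gamma$.
\end{lemma}

\begin{proof}
We grow four disjoint paths up the cylinder. Suppose that they end in a common row and use no higher row. By moving one end at a time into a free neighbouring column, we can bring the ends to any four columns in the same cyclic order, using a bounded number of further rows.

We claim that we can also exchange any two paths which are consecutive in the cyclic order. Take an unused jump with ends $(i,h)$ and $(j,h')$, where $h \leq h'$, so high up that the paths can first be moved to the columns required below. One of the two paths ascends column $i$, follows the jump, and continues in column $j$. The route of the second path depends on the jump.
\begin{itemize}
\item Suppose that the columns $i$ and $j$ are neither equal nor adjacent. The other columns form two non-empty arcs. The second path ascends in the shorter arc, and the remaining two paths ascend in the longer one.
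\item Suppose that the columns are equal or adjacent and that $h' \geq h+2$. The second path ascends column $i-2$, runs along row $h+1$ through column $i$ to column $i+2$, and continues there. The remaining paths ascend the columns $i+3$ and $i+4$.
\item Otherwise the ends of the jump are opposite corners of a square of the grid, and the other diagonal of this square is an edge of $C_\alpha$. The second path ascends column $j$, follows this edge, and continues in column $i$. The remaining paths ascend two other columns.
\end{itemize}
This proves the claim.

Any two of the paths can thus be brought into adjacent columns, where they are joined by an edge. We extend the paths in infinitely many phases, in each of which this happens for all six pairs. Contracting the portion of each path in each phase gives the Cartesian product of $K_4$ and a ray as a minor of $\Gamma$. Three of its four rays span three disjoint tubes, and contracting the fourth gives the vertex $z$.
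\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:krill}]
Let $G$ be a host for the planar $X$-minor-free graphs. By Lemma \ref{lem:xfree}, every $C_\alpha^\parallel$ is a topological minor of $G$, so $G^\omega$ contains a copy of every $C_\alpha$. By Lemmas \ref{lem:jumps} and \ref{lem:routing}, the graph $X$ is a minor of $G^\omega$. By Lemma \ref{lem:omega}, it is a minor of $G$.
\end{proof}

\end{document}
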